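\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrY}{\mathscr{Y}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\frkY}{\mathfrak{y}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfP}{\mathbf{P}}
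\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{main_theorem}{Theorem}
\renewcommand{\themain_theorem}{}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title[Exact asymptotics of variational constants]
{Exact asymptotics of the variational constants for discrete operators modeled on polynomial subsets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotics, as $r \to 2$, of the best constants in the $r$-variational inequalities on $L^p$, $1<p<\infty$, for Birkhoff and Cotlar averages along multi-dimensional polynomial subsets of primes. The best constant is $(\kappa \bfD_p+o(1))\big(2\log\frac{1}{r-2}\big)^{1/2}$. Here $\bfD_p$ is the Burkholder--Davis--Gundy constant for stochastic integrals, $\kappa=1$ for the averages, and for a real singular kernel $\kappa$ is the upper limit at the origin of the modulus of the continuous multiplier. We also find the exact growth of the $2$-variation over a finite range of times.
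\end{abstract}

\maketitle

\section{Introduction}
Let $T_1,\ldots,T_{d_0}$ be commuting invertible measure preserving transformations of a $\sigma$-finite measure space $(X,\mu)$, and write $T^v=T_1^{v_1}\cdots T_{d_0}^{v_{d_0}}$. Fix a non-zero polynomial mapping $\calP:\RR^k\to\RR^{d_0}$ with integer coefficients and $\calP(0)=0$. Fix also an open convex set $B\subseteq[-1,1]^k$ containing the origin, and put $B_t=tB$ and $B_t^+=B_t\cap(0,\infty)^k$. Given $k=k'+k''$, define the weight
\[
	w(y)=\prod_{j=k'+1}^{k}\ind{\PP}(|y_j|)\log|y_j|,\qquad y\in\ZZ^k,
\]
where $\PP$ is the set of primes. We study the operators
\[
	\scrM_Nf=\frac{1}{\vartheta(N)}\sum_{y\in B_N^+}w(y)\,f\circ T^{\calP(y)},
	\qquad
	\scrH_Nf=\sum_{y\in B_N\setminus\{0\}}w(y)K(y)\,f\circ T^{\calP(y)},
\]
where $\vartheta(N)=\sum_{y\in B_N^+}w(y)$, and the unweighted averages $\scrA_N$, defined as $\scrM_N$ with $\ind{w\neq0}$ in place of $w$. An empty average is zero. The kernel $K\in C^1(\RR^k\setminus\{0\})$ is real and satisfies
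\begin{equation}
	\label{eq:K}
	\sup_{|y|\geq1}\big(|y|^k|K(y)|+|y|^{k+1}|\nabla K(y)|\big)<\infty,
	\qquad
	\int_{B_t\setminus B_{t'}}K(y)\ud y=0\quad(0<t'\leq t).
\end{equation}
The $r$-variation of a sequence is
\[
	V_r(a_N:N\in I)=\sup_{N_0<\cdots<N_J,\ N_j\in I}\Big(\sum_{j=1}^J|a_{N_j}-a_{N_{j-1}}|^r\Big)^{1/r}.
\]
Let $\scrY_N$ be one of $\scrA_N$, $\scrM_N$, $\scrH_N$. The main theorem of Trojan \cite{tro} says that, for the last two families,
\begin{equation}
	\label{eq:tro}
	\big\|V_r(\scrY_Nf:N\in\NN)\big\|_{L^p}\leq C_p\frac{r}{r-2}\|f\|_{L^p},
	\qquad 1<p<\infty,\quad r>2.
\end{equation}
In this article we determine the best constant in \eqref{eq:tro} asymptotically, including its leading coefficient.

Fix the scalar field $\KK\in\{\RR,\CC\}$. Let $\bfC_p(r)$ and $\bfC_p(2;R)$ be the least constants such that
\[
	\big\|V_r(\scrY_Nf:N\in\NN)\big\|_{L^p}\leq\bfC_p(r)\|f\|_{L^p},
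	\qquad
	\big\|V_2(\scrY_Nf:N\leq R)\big\|_{L^p}\leq\bfC_p(2;R)\|f\|_{L^p}
\]
for all systems and all $\KK$-valued $f$. By Calder\'on's transference principle these are the constants of the shift on $\ZZ^{d_0}$. By Rokhlin's lemma they are also the constants of each free action on a standard probability space.

The answer involves two numbers. The first, $\bfD_p$, is the least constant in the inequality
\begin{equation}
	\label{eq:D}
	\Big\|\Big(\int_0^\infty|u_t|^2\ud t\Big)^{1/2}\Big\|_{L^p}\leq\bfD_p\Big\|\int_0^\infty u_t\ud W_t\Big\|_{L^p},
\end{equation}
where $W$ is a real Brownian motion and $u$ is any $\KK$-valued process, predictable in the filtration of $W$, for which the left-hand side is finite. We have $\bfD_2=1$. For $\KK=\RR$, Davis \cite{dav} computed $\bfD_p$ for every $p$. For instance, if $p$ is an even integer, then $1/\bfD_p$ is the least positive zero of $(\mathrm d/\mathrm dx)^pe^{-x^2/2}$. The second number is $\kappa=1$ for $\scrA_N$ and $\scrM_N$, and
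\[
	\kappa=\limsup_{\xi\to0}\Big|\lim_{t\to\infty}\int_{B_t\setminus B_1}e^{2\pi i\xi\cdot\calP(y)}K(y)\ud y\Big|
	\qquad\text{for }\scrH_N.
\]

\begin{mainthm}
	\label{thm:A}
	For every $p\in(1,\infty)$ and each of the families $\scrA_N$, $\scrM_N$, $\scrH_N$,
	\[
		\lim_{r\to2^+}\frac{\bfC_p(r)}{\sqrt{2\log\frac{1}{r-2}}}=\kappa\bfD_p.
	\]
\end{mainthm}
For the averages, the limit is therefore the same for all polynomials and all convex bodies, over the primes and over the integers. For the singular operators, the kernel enters only through the size of its multiplier, even when $p\neq2$. If $k=d_0=1$, $B=(-1,1)$ and $K(y)=1/y$, then $\kappa=\pi/\deg\calP$ when the degree is odd, and $\kappa=0$ when it is even.

At $r=2$ we obtain the rate at which the inequality fails.
\begin{mainthm}
	\label{thm:B}
	Let $p\in(1,\infty)$. For $\scrA_N$ and $\scrM_N$, and for $\scrH_N$ with $K$ homogeneous of degree $-k$,
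	\[
		\lim_{R\to\infty}\frac{\bfC_p(2;R)}{\sqrt{2\log\log\log R}}=\kappa\bfD_p.
	\]
	For a general $K$, the upper limit is at most $\kappa\bfD_p$.
\end{mainthm}
Theorem \ref{thm:A} also gives the optimal form of \eqref{eq:tro} for all $r>2$.
\begin{mainthm}
	\label{thm:C}
	Let $p\in(1,\infty)$, and allow $K$ to be complex. Then for all $r>2$ and $f\in L^p(X,\mu)$,
	\[
		\big\|V_r(\scrY_Nf:N\in\NN)\big\|_{L^p}\leq C_p\Big(1+\log\frac{r}{r-2}\Big)^{1/2}\|f\|_{L^p},
	\]
	where $C_p$ depends on $\calP$ only through its degree.
\end{mainthm}

Variational seminorms were brought into ergodic theory by Bourgain \cite{bou}, who used L\'epingle's martingale inequality \cite{lep}. For $k''=0$, the estimate \eqref{eq:tro} is due to Mirek, Stein and Trojan \cite{mst}. The one-dimensional linear case over the primes was treated in \cite{zk,mtz}. After \cite{tro}, jump inequalities were proved by Mirek, Stein and Zorin-Kranich \cite{msz}, and jump and oscillation inequalities over the primes by Mehlhop and S\l omian \cite{ms}. The variational bounds that follow from a jump inequality still grow like a power of $1/(r-2)$.

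The logarithm originates in Taylor's theorem \cite{tay} on the exact variation of Brownian paths. For random walks, the order of the $2$-variation was found by Qian \cite{qian}, and its exact asymptotics by Lewko and Lewko \cite{ll}. Zorin-Kranich \cite{zk2} observed that the constant in L\'epingle's inequality must therefore grow at least like $(\log\frac{r}{r-2})^{1/2}$, and suggested that this order might be attained. The recent preprint \cite[Appendix B]{cz} shows that it is the correct order, up to factors depending on $p$, for truncations of the classical Hilbert transform.

We now describe the proof. An error with bounded $2$-variation does not affect the limit in Theorem \ref{thm:A}. Following the scheme of \cite{mst,msz,tro}, we use the circle method to replace the operators, up to such an error, by a series of smooth averages over residue classes. Three further steps are needed to avoid losing a constant factor.

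First, we group all small denominators into the first term of the series. The Gaussian sums are the Fourier coefficients of a probability measure, and this forces the arithmetic factor of that term to have norm $1+o(1)$ on $\ell^p$.

Second, we approximate the remaining singular integral, in operator norm, by averages of operators that are block diagonal with respect to a random dyadic filtration with very long steps. Averaging over grids is an idea familiar from Petermichl's work \cite{pet}. Each block is controlled by the $\ell^2$ norm of the singular integral, so we obtain a comparison of conditional variances.

Third, we show that such a comparison suffices. Large martingale steps have bounded total variation, and for the small ones the conditional variances determine the quadratic variation.

For the lower bound, we simulate a nearly extremal stochastic integral in \eqref{eq:D} on a torus. This uses widely separated frequencies, as in Bourgain \cite{bou2}.

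Section \ref{sec:2} contains the preliminary reductions, and Section \ref{sec:3} the arithmetic input. In Section \ref{sec:4} we approximate the multipliers. Section \ref{sec:5} deals with martingales and the singular integral. The theorems are proved in Section \ref{sec:6}.

\subsection*{Notation}
We write $e(t)=e^{2\pi it}$, and $|\cdot|$ for the maximum norm of a vector. For a multi-index, $|\gamma|=\sum_j\gamma_j$. For $2<r\leq5/2$ we put
\[
	L_r=\Big(2\log\frac{1}{r-2}\Big)^{1/2}.
\]
The exponent $p$ is fixed. Implied constants may depend on $p$, $\calP$, $B$ and $K$, but never on $r$ or $f$. The letter $\delta$ denotes a small positive constant that may change from line to line. A multiplier and its operator share the same symbol, with the convention $\hat f(\xi)=\sum_xf(x)e(\xi\cdot x)$. For $b\in\QQ^d$, $q(b)$ is the least $q\in\NN$ with $qb\in\ZZ^d$.

\section{Preliminaries}
\label{sec:2}
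\subsection{Variational norm}
The seminorm $V_r$ is non-increasing in $r$. For $r>2$, H\"older's inequality gives
\begin{equation}
	\label{eq:holder}
	V_2(a_j:0\leq j\leq n)\leq n^{\frac12-\frac1r}V_r(a_j:0\leq j\leq n).
\end{equation}
If the index set is partitioned into intervals $I$, then separating the increments that stay in one interval from the others, we get
\begin{equation}
	\label{eq:split}
	V_2(a)^2\leq\sum_I\Big(V_2(a_N:N\in I)^2+4\sup_{N\in I}|a_N|^2\Big).
\end{equation}
We also use the Rademacher--Menshov inequality \cite[Lemma 1]{tro},
\begin{equation}
	\label{eq:RM}
	V_2(a_j:0\leq j\leq2^s)\leq\sqrt2\sum_{i=0}^s\Big(\sum_{0\leq j<2^{s-i}}|a_{(j+1)2^i}-a_{j2^i}|^2\Big)^{1/2}.
\end{equation}

Call a sequence $(S_N)$ of bounded operators on $L^p$ \emph{negligible} if $\|V_2(S_Nf)\|_p\lesssim\|f\|_p$, and put
\[
	\nu(S_N)=\limsup_{r\to2^+}L_r^{-1}\sup_{\|f\|_p\leq1}\|V_r(S_Nf)\|_p,
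\]
where $f$ is $\KK$-valued. Then $\nu$ is subadditive and vanishes on negligible sequences. In particular, finitely many terms may always be discarded.

Let $\|a\|_I=\sup_I|a_N|+V_1(a_N:N\in I)$. This norm is submultiplicative. By \eqref{eq:split} and Minkowski's inequality, $(S_N)$ is negligible if, for some partition into intervals,
\begin{equation}
	\label{eq:crit}
	\big\|\,\|S_Nf\|_I\big\|_p\leq c_I\|f\|_p
	\qquad\text{with}\qquad\sum_Ic_I^{\min\{p,2\}}<\infty.
\end{equation}

\subsection{Unweighted averages}
\begin{proposition}
	\label{prop:unw}
	The sequence $(\scrA_N-\scrM_N)$ is negligible, uniformly over all systems.
\end{proposition}
\begin{proof}
	Let $N\in I=[2^n,2^{n+1})$ with $n$ large, and put $w'=(\log2^{n+1})^{k''}\ind{w\neq0}$. On $[1,2^{n+1}]^k$ we have $w'\geq w$, and by the prime number theorem the sum of $w'-w$ over this cube is $O(2^{nk}/n)$. Define $\vartheta'(N)$ as $\vartheta(N)$ with the weight $w'$. Both are monotone and comparable to $2^{nk}$ on $I$. We have
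	\[
		\scrA_Nf-\scrM_Nf=\frac{1}{\vartheta'(N)}\Big(\sum_{y\in B_N^+}(w'-w)(y)\,f\circ T^{\calP(y)}-\big(\vartheta'(N)-\vartheta(N)\big)\scrM_Nf\Big).
	\]
	The sets $B_N^+$ increase, so $\|\vartheta'-\vartheta\|_I\lesssim2^{nk}/n$ and $\big\|\,\|\scrM_Nf\|_I\big\|_p\lesssim\|f\|_p$. In the same way, the norm $\|\cdot\|_I$ of the sum over $y$ is $O(2^{nk}n^{-1}\|f\|_p)$ in $L^p$. Hence \eqref{eq:crit} holds with $c_I\lesssim1/n$.
\end{proof}
The constants for $\scrA_N$ and $\scrM_N$ thus differ by $O(1)$. From now on $\scrY_N$ is $\scrM_N$ or $\scrH_N$.

\subsection{Lifting}
Passing to the mapping formed by all monomials may increase $\kappa$, so we lift more carefully. Consider the lattice of polynomials with integer coefficients in the real span of $\calP_1,\ldots,\calP_{d_0}$. Its elements of degree at most $j$ form a direct summand. Extending bases successively in $j$, we obtain a basis $\calR=(\calR_1,\ldots,\calR_d)$ whose leading homogeneous parts $\calR_1^\circ,\ldots,\calR_d^\circ$ are linearly independent.

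Since $\calP$ is the image of $\calR$ under an integer matrix, $\scrY_N$ is the operator associated with $\calR$ and an action of $\ZZ^d$. By Calder\'on's principle, it suffices to prove the upper bounds for the corresponding convolution operators $Y_N$ on $\ZZ^d$. Their multipliers are
\[
	\frkY_N(\xi)=\frac{1}{\vartheta(N)}\sum_{y\in B_N^+}w(y)e(\xi\cdot\calR(y))
	\qquad\text{or}\qquad
	\frkY_N(\xi)=\sum_{y\in B_N\setminus\{0\}}w(y)K(y)e(\xi\cdot\calR(y)).
\]

Let $a_i=\deg\calR_i$, $\bar a=\max_ia_i$ and $t^A\xi=(t^{a_i}\xi_i)_{i\leq d}$. Thus $t|\xi|\leq|t^A\xi|\leq t^{\bar a}|\xi|$ for $t\geq1$. Let $\Gamma=\{0,\ldots,\bar a\}^k\setminus\{0\}$, and let $\iota(\xi)\in\RR^\Gamma$ be the vector of coefficients of $\xi\cdot\calR$. As $\iota(\ZZ^d)$ is a direct summand of $\ZZ^\Gamma$, the map $\iota$ has a left inverse $\jmath$ with integer entries. Since $t^{-A}\calR(ty)\to\calR^\circ(y)$ as $t\to\infty$, we have
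\begin{equation}
	\label{eq:coef}
	\max_{\gamma\in\Gamma}t^{|\gamma|}|\iota(\xi)_\gamma|\simeq|t^A\xi|,\qquad t\geq2^{n_0},
\end{equation}
where $n_0$ is a large integer, fixed from now on.

\subsection{Ionescu--Wainger multipliers}
We need the following vector-valued form of the theorem of Ionescu and Wainger \cite{iw}.
\begin{theorem}[{\cite[Theorem 2.1]{msz}}]
	\label{thm:IW}
	For every $\rho>0$ there are increasing sets $P_N\subset\NN$ such that $\{1,\ldots,N\}\subseteq P_N\subseteq[1,\max\{N,e^{N^\rho}\}]$, $\operatorname{lcm}P_N\leq3^N$, and the following holds for $N\geq2$. Let $q$ or its dual exponent be an even integer. Let $\Theta$ be a multiplier from $L^q(\RR^d)$ to $L^q(\RR^d;\ell^2)$ of norm at most $1$, supported in $|\xi|\leq\frac12e^{-N^{2\rho}}$. Then
	\[
		\sum_{b\in\QQ^d,\ q(b)\in P_N}\Theta(\xi-b)
	\]
	has norm $O_{\rho,q,d}(\log N)$ from $\ell^q(\ZZ^d)$ to $\ell^q(\ZZ^d;\ell^2)$.
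\end{theorem}
Fix an even integer $p_0$ with $p_0'<p<p_0$. For a scalar or $\ell^2$-valued multiplier $\Theta$ on $\RR^d$, let $\|\Theta\|_*$ be the larger of its norms for the exponents $p_0$ and $p_0'$.

We fix two smooth, real, even functions on $\RR^d$. The function $\eta$ takes values in $[0,1]$, equals $1$ for $|\xi|\leq1/8$, and vanishes for $|\xi|\geq1/4$. The function $\psi$ is the Fourier transform of a probability density and vanishes for $|\xi|\geq1/8$. We write $\psi_t(\xi)=\psi(t^A\xi)$.

\section{Trigonometric sums}
\label{sec:3}
For $b\in\QQ^d$ and any $q\in\NN$ with $qb\in\ZZ^d$, let $G(b)$ be the mean of $e(b\cdot\calR(y))$ over
\[
	y\in(\ZZ/q\ZZ)^{k'}\times\big((\ZZ/q\ZZ)^\times\big)^{k''}.
\]
It does not depend on the choice of $q$. Because of the integer left inverse $\jmath$, the points $b$ and $\iota(b)$ have the same denominator. Hence the estimate for Gaussian sums in \cite[Theorem 3]{tro} gives
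\begin{equation}
	\label{eq:G}
	|G(b)|\lesssim q(b)^{-\delta}.
\end{equation}
We also quote the Weyl--Vinogradov inequality from that paper.
\begin{theorem}[{\cite[Theorem 2]{tro}}]
	\label{thm:weyl}
	For every $\alpha>0$ there is $\beta_1\geq1$ with the following property. Let $U\subseteq[-N,N]^k$ be convex, and let $|\phi(y)|+(1+|y|)|\nabla\phi(y)|\lesssim1$. Suppose that $\zeta\in\RR^\Gamma$ has a coordinate with $|\zeta_{\gamma_0}-a/q|\leq q^{-2}$, where $(a,q)=1$ and $(\log N)^{\beta_1}\leq q\leq N^{|\gamma_0|}(\log N)^{-\beta_1}$. Then
	\[
		\Big|\sum_{y\in U\cap\ZZ^k}w(y)\phi(y)e\Big(\sum_{\gamma\in\Gamma}\zeta_\gamma y^\gamma\Big)\Big|\lesssim_\alpha N^k(\log N)^{-\alpha}.
	\]
\end{theorem}
In \cite{tro} the sum is over the positive orthant. The other orthants follow by changing signs, and the coordinate hyperplanes contribute $O(N^{k-1})$.

\begin{lemma}
	\label{lem:SW}
	Let $\alpha,\beta>0$, let $q(b)\leq(\log N)^\beta$, and let $U\subseteq[-N,N]^k$ be convex. If $|\phi|\leq1$ and $|\nabla\phi|\leq N^{-1}(\log N)^\beta$ on $[-N,N]^k$, then
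	\[
		\sum_{y\in U\cap\ZZ^k}w(y)e(b\cdot\calR(y))\phi(y)=G(b)\int_U\phi+O_{\alpha,\beta}\big(N^k(\log N)^{-\alpha}\big).
	\]
\end{lemma}
\begin{proof}
	Let $I\subseteq[-N,N]^k$ be a cube. Split it into residue classes modulo $q(b)$ and apply the Siegel--Walfisz theorem in each prime variable. For every $C$ this gives
	\[
		\sum_{y\in I\cap\ZZ^k}w(y)e(b\cdot\calR(y))=G(b)|I|+O_C\big(N^k(\log N)^{-C}\big).
	\]
	Tile $[-N,N]^k$ by cubes of side $h\simeq N(\log N)^{-\alpha-\beta}$. The case $b=0$ shows that each cube has $w$-mass $O(h^k)$. The cubes meeting $\partial U$ have total volume $O(hN^{k-1})$, and $\phi$ varies by $O((\log N)^{-\alpha})$ on each cube. Summing over the cubes inside $U$ proves the lemma.
\end{proof}

\section{Multipliers}
\label{sec:4}
\subsection{Continuous multipliers}
For $t\geq2^{n_0}$ put, in the averaging and the singular case respectively,
\[
	\Upsilon_t(\xi)=\frac{1}{|B_t^+|}\int_{B_t^+}e(\xi\cdot\calR(y))\ud y,
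	\qquad
	\Upsilon_t(\xi)=\int_{B_t\setminus B_{2^{n_0}}}e(\xi\cdot\calR(y))K(y)\ud y.
\]
The value $\upsilon=\Upsilon_t(0)$ is $1$ in the first case and $0$ in the second. By \eqref{eq:K}, \eqref{eq:coef} and the van der Corput lemma for convex sets \cite[Proposition 2.1]{sw}, for $t,t'\in[2^n,2^{n+1}]$,
\begin{equation}
	\label{eq:vdc}
	|\Upsilon_t(\xi)-\Upsilon_{t'}(\xi)|\lesssim\min\big\{2^{-n}|t-t'|,\ |2^{nA}\xi|,\ |2^{nA}\xi|^{-\delta}\big\}.
\end{equation}
In the averaging case let $\Omega=1$. In the singular case let
\[
	\Omega=-\sum_{j\geq n_0}\Psi_j,\qquad\Psi_j=\Upsilon_{2^{j+1}}-\Upsilon_{2^j}.
\]
Since $\calP$ and $\calR$ have the same real span, $\kappa=\limsup_{\xi\to0}|\Omega(\xi)|$. The functions $\Upsilon_t$ and $\Omega$ are uniformly bounded, $\Omega(-\xi)=\overline{\Omega(\xi)}$, and
\begin{equation}
	\label{eq:ends}
	|\Upsilon_t(\xi)-\upsilon|\lesssim|t^A\xi|,
	\qquad
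	|\Upsilon_t(\xi)-\upsilon+\Omega(\xi)|\lesssim|t^A\xi|^{-\delta}.
\end{equation}
For the averages this is the van der Corput lemma again, and in the singular case it follows by summing \eqref{eq:vdc}. Moreover,
\begin{equation}
	\label{eq:hol}
	|\Omega(\xi+\zeta)-\Omega(\xi)|\lesssim|t^A\zeta|^\delta
	\qquad\text{if } t\geq1\text{ and }|t^A\xi|\geq1.
\end{equation}
Indeed, we may assume that $h=|t^A\zeta|\leq1/2$. Then $\Psi_j$ contributes $O(2^jh/t)$ if $2^j\leq t$, and $O(\min\{(2^j/t)^{\bar a}h,(2^j/t)^{-\delta}\})$ otherwise.

If $K$ is homogeneous of degree $-k$, let $\Omega^\circ(\xi)=-\mathrm{p.v.}\int e(\xi\cdot\calR^\circ(y))K(y)\ud y$, the principal value being taken along the sets $B_t$. This function is invariant under $t^A$ and continuous away from the origin. Replacing $\calR$ by $\calR^\circ$ changes $\Psi_j(\xi)$ by $O(\min\{2^{-j}|2^{jA}\xi|,|2^{jA}\xi|^{-\delta}\})$, and $B_{2^{n_0}}$ contributes $O(|\xi|)$. Hence $\Omega(\xi)=\Omega^\circ(\xi)+O(t^{-\delta})$ when $|t^A\xi|=1$. It follows that $\kappa=\max|\Omega^\circ|$, and that
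\begin{equation}
	\label{eq:every}
	\text{for every }t\geq1\text{ there is }\xi\text{ with }|t^A\xi|=1\text{ and }|\Omega(\xi)|=\kappa+O(t^{-\delta}).
\end{equation}
Trivially, \eqref{eq:every} also holds for the averages.

The next lemma is proved by the method of Duoandikoetxea and Rubio de Francia \cite{dr}; compare \cite{jsw}.
\begin{lemma}
	\label{lem:sq}
	The following estimates hold, the families being regarded as $\ell^2$-valued multipliers.
	\begin{enumerate}
		\item $\big\|\big(\Upsilon_{2^n+(m+1)2^{n-l}}-\Upsilon_{2^n+m2^{n-l}}\big)_{n\geq n_0,\,0\leq m<2^l}\big\|_*\lesssim2^{-\delta l}$ for $l\geq0$.
		\item $\|(\Theta_n)_{n\geq n_0}\|_*\lesssim1$, where $\Theta_n=\Upsilon_{2^n}-\upsilon+\Omega(1-\psi_{2^n})$.
		\item $\|\Omega\|_*\lesssim1$, and $\|(\psi_{2^{n_{j+1}}}-\psi_{2^{n_j}})_{j\geq1}\|_*\lesssim1$ uniformly over increasing sequences $(n_j)_{j\geq1}$.
	\end{enumerate}
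\end{lemma}
\begin{proof}
	Consider measures $\sigma_{n,m}$ on $\RR^d$, and let $\mu_n=\sum_m|\sigma_{n,m}|$. Suppose that $\sup_n\mu_n*|f|$ is bounded on $L^q$ for all $1<q\leq\infty$, and that, for some $\theta\leq1$,
	\[
		\Big(\sum_m|\hat\sigma_{n,m}(\xi)|^2\Big)^{1/2}\lesssim\theta\min\big\{|2^{nA}\xi|,|2^{nA}\xi|^{-1}\big\}^\delta.
	\]
	We claim that $\|(\hat\sigma_{n,m})\|_*\lesssim\theta^c$ for some $c>0$.

	Let $S_j$ be Littlewood--Paley projections onto $|2^{jA}\xi|\simeq1$ that sum to the identity. The map $f\mapsto(\sigma_{n,m}*S_{n+j}f)_{n,m}$ has norm $O(\theta2^{-\delta|j|})$ on $L^2$. The map $(g_n)\mapsto(\mu_n*g_n)$ is bounded on $L^q(\ell^q)$ and on $L^q(\ell^\infty)$. Hence it is bounded on $L^q(\ell^2)$ for $1<q\leq2$, and by duality for $2<q<\infty$. The first map therefore has norm $O(1)$ on every $L^q$. Interpolating and summing over $j$ proves the claim. If there is just one value of $m$, the reverse Littlewood--Paley inequality gives in the same way $\|\sum_n\pm\hat\sigma_n\|_*\lesssim1$.

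	In each application below, the maximal function is controlled by the strong maximal function, the maximal Radon transform along $\calR$ \cite[Chapter XI]{stein}, and their composition. For (1), \eqref{eq:vdc} allows $\theta=2^{l/2}2^{-3l/4}$. For the averages, (2) follows from \eqref{eq:ends}. In the singular case, with $\Psi_j=0$ for $j<n_0$,
	\[
		\Theta_n=\sum_{i<0}\psi_{2^n}\Psi_{n+i}-\sum_{i\geq0}(1-\psi_{2^n})\Psi_{n+i},
	\]
	and for each $i$ the claim applies with $\theta=2^{-\delta|i|}$. Finally, (3) follows from the bound for $\sum_n\pm\hat\sigma_n$ and Khinchine's inequality.
\end{proof}

\subsection{Multipliers with Gaussian sums}
Let $\rho>0$ be a parameter, to be chosen in terms of $p$ and $\calP$. For an integer $s$ put
\[
	u_s=2^{\rho s},\qquad
	\eta_s(\xi)=\eta\big(e^{u_s^4}\xi\big),\qquad
	\scrU_s=\{b\in\QQ^d:q(b)\in P_{2^s}\},\qquad
	Q_s=\operatorname{lcm}P_{2^s}.
\]
For large $s$, the set $\scrU_s$ is $e^{-2u_s}$-separated and has at most $e^{(d+1)u_s}$ elements modulo $\ZZ^d$. Take any sufficiently large $s_0$. Let $\scrR_{s_0}=\scrU_{s_0}$, and $\scrR_s=\scrU_s\setminus\scrU_{s-1}$ for $s>s_0$. Note that $q(b)>2^{s-1}$ for $b\in\scrR_s$, $s>s_0$. Define
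\[
	\Xi_s[\Theta](\xi)=\sum_{b\in\scrR_s}G(b)\,\Theta(\xi-b)\,\eta_s(\xi-b).
\]

\begin{proposition}
	\label{prop:Xi}
	For $p_0'<q<p_0$ there are $C,\delta>0$, independent of $s_0$, such that
	\[
		\|\Xi_s[\Theta]f\|_{\ell^q(\ell^2)}\leq C2^{-\delta s}\|\Theta\|_*\|f\|_{\ell^q},\qquad s>s_0.
	\]
	For $s=s_0$ the same holds with $C$ depending on $s_0$.
\end{proposition}
\begin{proof}
	On $\ell^2$ this follows from \eqref{eq:G}. By interpolation, it suffices to prove the bound $O(s\|\Theta\|_*)$ for the exponents $p_0$ and $p_0'$. Without the factors $G(b)$, that bound is given by Theorem \ref{thm:IW} for $N=2^s$ and $N=2^{s-1}$. As in \cite{mst,tro}, we produce these factors by an auxiliary average. Ours is taken over sifted integers.

	Write $u=u_s$, $J=\lfloor e^{u^3}\rfloor$ and $m=\lfloor u^2\rfloor$. Let $b\in\scrU_s$, $v=q(b)$ and $(c,v)=1$. Let $\mathcal S$ be the set of primes that divide $Q_s$ but not $v$. The number $Q_s$ has at most $2^{s+1}$ prime factors. Hence $\sum_{\mathfrak p\in\mathcal S}1/\mathfrak p\lesssim s$ and $Q_s/\varphi(Q_s)\lesssim2^s$, where $\varphi$ is Euler's function. Inclusion--exclusion truncated at $m$ primes (Brun's pure sieve) gives, for large $s$,
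	\begin{align*}
		\#\{1\leq y\leq J:y\equiv c\bmod v,\ (y,Q_s)=1\}
		&=\frac Jv\prod_{\mathfrak p\in\mathcal S}\Big(1-\frac1{\mathfrak p}\Big)+O\Big(J\frac{(Cs)^m}{m!}+(1+2^{s+1})^m\Big)\\
		&=\frac{\varphi(Q_s)}{Q_s}\frac{J}{\varphi(v)}+O(Je^{-m}).
	\end{align*}
	Let $\mu$ be the distribution of $\calR(y)$, where $y$ is uniform among the lattice points of $[1,J]^k$ whose last $k''$ coordinates are coprime to $Q_s$. Then $\mu$ is supported in $|x|\lesssim J^{\bar a}$, and $\hat\mu(b)=G(b)+O(2^se^{ku-m})$. Therefore the kernel of
	\[
		\mathcal E(\xi)=\sum_{b\in\scrR_s}\big(G(b)-\hat\mu(\xi)\big)\eta_s\big((\xi-b)/2\big)
	\]
	has $\ell^1$ norm at most $Ce^{(d+1)u}\big(2^se^{ku-m}+e^{-u^4}J^{\bar a}\big)\lesssim1$. Since
	\[
		\Xi_s[\Theta]=(\hat\mu+\mathcal E)\sum_{b\in\scrR_s}(\Theta\eta_s)(\cdot-b),
	\]
	the proof is complete.
\end{proof}

\subsection{Approximation}
Put $Z_N=\sum_{s\geq s_0}\Xi_s[\Upsilon_N]$.
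\begin{proposition}
	\label{prop:app}
	For every $\alpha>0$ there is $\rho>0$ such that, for all large $s_0$, all $n\geq n_0$ and $2^n\leq N\leq2^{n+1}$, the multiplier
	\begin{equation}
		\label{eq:err}
		(\frkY_N-\frkY_{2^n})-(Z_N-Z_{2^n})
	\end{equation}
	is $O_{\alpha,s_0}(n^{-\alpha})$, both uniformly in $\xi$ and as an operator on $\ell^p$.
\end{proposition}
\begin{proof}
	By Proposition \ref{prop:Xi}, \eqref{eq:err} has norm $O(1)$ on $\ell^q$ for $p_0'<q<p_0$. As $\alpha$ is arbitrary, interpolation reduces the proof to the uniform bound for large $n$.

	Let $\beta=\beta_1\#\Gamma+1$, with $\beta_1$ from Theorem \ref{thm:weyl}, and let $\rho=1/(8\beta)$. Call $b\in\QQ^d$ \emph{close} to $\xi$ if $q(b)\leq n^\beta$ and $|2^{nA}(\xi-b)|\leq n^\beta$. At most one $b$ is close to $\xi$. For each $s$, at most one $b\in\scrR_s$ contributes to $(Z_N-Z_{2^n})(\xi)$. If that $b$ is not close to $\xi$, then by \eqref{eq:G} and \eqref{eq:vdc} it contributes $O(2^{-\delta s/2}n^{-\delta\beta/2})$. Here $\delta$ does not depend on $\beta$. Increasing $\beta$, and decreasing $\rho$ accordingly, we may assume that these terms have sum $O(n^{-\alpha})$.

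	The function $\frkY_N-\frkY_{2^n}$ is a difference of two sums over convex sets. In the singular case we use the amplitude $2^{nk}K(y)\chi(2^{-n}y)$ in both, where $\chi\in C_c^\infty(\RR^k\setminus\{0\})$ equals $1$ on $B_2\setminus B_1$.

	Suppose first that some $b\in\scrR_s$ is close to $\xi$. Then $s=s_0$ or $2^{s-1}<n^\beta$, so $u_s^4\leq2\sqrt n$ and $\eta_s(\xi-b)=1$. Lemma \ref{lem:SW}, which also gives the asymptotics of $\vartheta$, yields
	\[
		(\frkY_N-\frkY_{2^n})(\xi)=G(b)(\Upsilon_N-\Upsilon_{2^n})(\xi-b)+O(n^{-\alpha}),
	\]
	as required.

	Suppose next that no point is close to $\xi$. It suffices to show that Theorem \ref{thm:weyl} applies to $\iota(\xi)$ at the scale $2^{n+1}$. If it does not, Dirichlet's principle gives $\iota(\xi)=c+\theta$, where $q(c)\lesssim n^{\beta_1\#\Gamma}$ and $|\theta_\gamma|\lesssim2^{-n|\gamma|}n^{\beta_1}$. The vector $\theta-\iota\jmath\theta=\iota\jmath c-c$ lies in $q(c)^{-1}\ZZ^\Gamma$ and has size $O(2^{-n}n^{\beta_1})$, so it vanishes. Thus $\iota(\xi-\jmath c)=\theta$. By \eqref{eq:coef} the point $\jmath c$ is close to $\xi$, a contradiction.
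\end{proof}

The lower bounds use the following consequence.
\begin{lemma}
	\label{lem:zero}
	For each large $H$ there is a number $c_H$ such that
	\[
		\frkY_N(\xi)=c_H+\Upsilon_N(\xi)+O\big((\log H)^{-\delta}\big)
		\qquad\text{for } N\geq H,\ |\xi|\leq1/H.
	\]
\end{lemma}
\begin{proof}
	Let $n$ be the largest integer with $2^{2\bar an}\leq H$, and put $c_H=\frkY_{2^n}(0)-\upsilon$. Then $\frkY_{2^n}(\xi)-\Upsilon_{2^n}(\xi)=c_H+O(H^{-1/2})$. Summing Proposition \ref{prop:app}, with $\alpha=2$ and a fixed $s_0$, gives $\frkY_N-\frkY_{2^n}=Z_N-Z_{2^n}+O(1/n)$. The point $b=0$ contributes $\Upsilon_N(\xi)-\Upsilon_{2^n}(\xi)$ to the right-hand side. If another $b\in\scrR_s$ contributes, then $e^{-u_s}\leq|b|\leq H^{-1}+e^{-u_s^4}$, so $2^s\gtrsim\log H$. By \eqref{eq:G}, these terms have sum $O((\log H)^{-\delta})$.
\end{proof}

\section{Martingales}
\label{sec:5}
\subsection{Continuous martingales}
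For a complex continuous martingale $M$, write $\langle M\rangle=\langle\Re M\rangle+\langle\Im M\rangle$. We divide increments into slow and fast ones, as Taylor \cite{tay} does, and begin by counting the fast ones.
\begin{lemma}
	\label{lem:fast}
	Let $M$ be a real continuous martingale with $\langle M\rangle_\infty\leq c$, and let $\lambda,h>0$. Let $\mathcal N$ be the largest number of non-overlapping intervals $[s,t]$ with $M_t-M_s\geq\lambda$ and $\langle M\rangle_t-\langle M\rangle_s\leq\lambda^2/(2h)$. Then
	\[
		\lambda^2\,\bfE\mathcal N\leq\frac{2h^2c}{e^h-1-h}.
	\]
\end{lemma}
\begin{proof}
	Let $\theta=2h/\lambda$ and $M'=\theta M-\theta^2\langle M\rangle/2$. On each of the intervals, $M'$ increases by at least $h$. Put $\tau_0=0$, and let $\tau_i$ be the first time after $\tau_{i-1}$ at which $R_t=M'_t-\min_{[\tau_{i-1},t]}M'$ equals $h$. Then $\mathcal N\geq i$ implies $\tau_i<\infty$.

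	The function $F(x)=e^x-1-x$ satisfies $F'(0)=0$ and $F''-F'=1$. The running minimum moves only when $R=0$. So on $[\tau_{i-1},\tau_i]$, It\^o's formula reads $\mathrm dF(R)=\theta F'(R)\ud M+\frac12\theta^2\ud\langle M\rangle$. Hence
	\[
		F(h)\,\bfP(\tau_i<\infty)\leq\tfrac12\theta^2\,\bfE\big(\langle M\rangle_{\tau_i}-\langle M\rangle_{\tau_{i-1}}\big).
	\]
	Summing over $i$ finishes the proof.
\end{proof}

\begin{proposition}
	\label{prop:cont}
	As $r\to2^+$, uniformly over complex continuous martingales $M$,
	\[
		\|V_r(M_t:t\geq0)\|_p\leq(1+o(1))L_r\big\|\langle M\rangle_\infty^{1/2}\big\|_p.
	\]
\end{proposition}
\begin{proof}
	Fix $a\in(1,2)$, and a finite set of unimodular numbers $\zeta$ such that $|z|\leq a\max_\zeta\Re(\zeta z)$ for all $z\in\CC$. Put $\epsilon=r-2$, $h=a\log(1/\epsilon)$ and $\lambda_j=a^{j-1}$ for $j\in\ZZ$. Write $V=V_r(M)$.

	Assume first that $\langle M\rangle_\infty\leq a^{-7}L_r^{-2}$. If $a^j\leq|M_t-M_s|<a^{j+1}$, then
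	\[
		\min\{|M_t-M_s|^r,1\}\leq a^{5-\epsilon|j|}\lambda_j^2.
	\]
	Call this increment slow if $\langle M\rangle_t-\langle M\rangle_s>\lambda_j^2/(2h)$. In any partition, the slow increments contribute at most $2ha^5\langle M\rangle_\infty\leq1/a$ to $\sum\min\{|M_t-M_s|^r,1\}$. Every other increment is counted by the variable $\mathcal N_{j,\zeta}$ that Lemma \ref{lem:fast} associates with $\Re(\zeta M)$ and $\lambda_j$, for some $\zeta$. Therefore $V>1$ implies
	\[
		\sum_{j,\zeta}a^{5-\epsilon|j|}\lambda_j^2\mathcal N_{j,\zeta}\geq1-1/a.
	\]
	By the lemma and Markov's inequality, $\bfP(V>1)\leq\gamma_r$, where $\gamma_r=C_a\epsilon^{a-1}\log(1/\epsilon)\to0$.

	For a general $M$ we use a good-$\lambda$ argument, see \cite{bur}. Let
	\[
		\sigma=\inf\{t:V_r(M_s:s\leq t)>(a-1)\lambda\},
		\qquad
		\tau=\inf\{t:a^7L_r^2\langle M\rangle_t>\lambda^2\}.
	\]
	By continuity of the paths, the variation over $[0,\sigma]$ is at most $(a-1)\lambda$. Apply the first case to $\lambda^{-1}(M_{(\sigma+t)\wedge\tau}-M_{\sigma\wedge\tau})$, conditioned on $\sigma<\infty$. We get
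	\[
		\bfP(V>a\lambda)\leq\bfP\big(a^{7/2}L_r\langle M\rangle_\infty^{1/2}>\lambda\big)+\gamma_r\bfP\big(V>(a-1)\lambda\big).
	\]
	Integration against $p\lambda^{p-1}\ud\lambda$ over $(0,R)$ gives
	\[
		\Big(1-\gamma_r\Big(\frac{a}{a-1}\Big)^p\Big)\bfE\min\{V/a,R\}^p\leq a^{7p/2}L_r^p\,\bfE\langle M\rangle_\infty^{p/2}.
	\]
	Let $R\to\infty$. Since $a$ can be arbitrarily close to $1$, the proposition follows.
\end{proof}

\subsection{Comparison of conditional variances}
Let $\varepsilon_1,\ldots,\varepsilon_J$ be independent random signs. Let $0=J_0\leq J_1\leq\cdots\leq J$, with $J_n-J_{n-1}\leq m$, be a finite sequence ending at $J$. Let $\calF_n$ be generated by the first $J_n$ signs. For a function $f$ of the signs, write $f_n=\bfE[f|\calF_n]$ and $df_n=f_n-f_{n-1}$.
\begin{proposition}
	\label{prop:sub}
	Suppose that $f$ and $g$ are $\KK$-valued, and that $\bfE\big[|dg_n|^2\big|\calF_{n-1}\big]\leq\bfE\big[|df_n|^2\big|\calF_{n-1}\big]$ for all $n$. Then, as $r\to2^+$,
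	\[
		\|V_r(g_n:n\geq0)\|_p\leq(\bfD_p+o(1))L_r\|f\|_p,
	\]
	where the term $o(1)$ depends only on $r$, $p$ and $m$.
\end{proposition}
\begin{proof}
	In this proof constants may depend on $m$. Let $\sigma_n^2=\bfE[|df_n|^2|\calF_{n-1}]$, $s_n^2=\sum_{i\leq n}\sigma_i^2$ and $s=\max_ns_n$. Each atom splits into at most $2^m$ equal parts. Hence $|df_n|+|dg_n|\lesssim\sigma_n\lesssim\bfE[|df_n|\,|\calF_{n-1}]$. The inequalities of Stein and Burkholder then give $\|s\|_p\lesssim\|f\|_p$.

	Fix $\theta\in(0,1)$, and let $\chi_n=\ind{\{\sigma_n\leq\theta s_n\}}$. This sequence is predictable. The steps with $\chi_n=0$ have bounded total variation, because
	\begin{equation}
		\label{eq:large}
		\sum_n(1-\chi_n)|dg_n|\lesssim\theta^{-1}\sum_{n:\,s_n>0}\frac{\sigma_n^2}{s_n}\leq2\theta^{-1}s.
	\end{equation}

	To treat the other steps, realize the signs as $\varepsilon_j=W_{\tau_j}-W_{\tau_{j-1}}$, where $\tau_0=0$ and $\tau_j$ is the first time after $\tau_{j-1}$ at which $W$ has moved by $1$. Then $f=f_0+\int u\ud W$ and $g=g_0+\int v\ud W$, where $u$ and $v$ are predictable, constant on each $(\tau_{j-1},\tau_j]$, and zero after $\tau_J$. Let $I_n=(\tau_{J_{n-1}},\tau_{J_n}]$, and put
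	\[
		U_n=\int_{I_n}|u_t|^2\ud t,\qquad U_n'=\int_{I_n}|v_t|^2\ud t.
	\]
	If we place one more sign $\varepsilon_0$ before the others, then $\varepsilon_0f$ is a stochastic integral whose integrand is first $f_0$ and then $\varepsilon_0u$. So \eqref{eq:D} gives
	\begin{equation}
		\label{eq:U}
		\Big\|\Big(\sum_nU_n\Big)^{1/2}\Big\|_p\leq\bfD_p\|f\|_p.
	\end{equation}

	Let $\calG_n$ be the Brownian $\sigma$-field at time $\tau_{J_n}$. By It\^o's isometry and the hypothesis, $\bfE[U_n'-U_n|\calG_{n-1}]\leq0$. Hence $U_n'\leq U_n+X_n$, where
	\[
		X_n=U_n'-U_n-\bfE[U_n'-U_n|\calG_{n-1}].
	\]
	On $I_n$ we have $|u|+|v|\lesssim\sigma_n$. The length of $I_n$ is independent of $\calG_{n-1}$ and has bounded moments. Therefore $\bfE[|X_n|^q|\calG_{n-1}]\lesssim_q\sigma_n^{2q}$ for every $q\geq1$. We now use the conditional square function inequality if $p/2\leq2$, and the Burkholder--Rosenthal inequality if $p/2>2$, see \cite[Sections 20--21]{bur}. They give
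	\[
		\Big\|\sum_n\chi_nX_n\Big\|_{p/2}\lesssim\Big\|\Big(\sum_n\chi_n\sigma_n^4\Big)^{1/2}\Big\|_{p/2}\leq\theta\|s\|_p^2\lesssim\theta\|f\|_p^2.
	\]
	Together with \eqref{eq:U}, this shows that $\|(\sum_n\chi_nU_n')^{1/2}\|_p\leq(\bfD_p+C\theta^{1/2})\|f\|_p$.

	The partial sums of $\sum_n\chi_ndg_n$ are sampled from a continuous martingale with bracket $\sum_n\chi_nU_n'$. By Proposition \ref{prop:cont} and \eqref{eq:large},
	\[
		\|V_r(g_n)\|_p\leq\Big((1+o(1))(\bfD_p+C\theta^{1/2})L_r+C\theta^{-1}\Big)\|f\|_p.
	\]
	It remains to take $\theta=L_r^{-1/2}$.
\end{proof}

\subsection{Convolution operators}
For $Q\in\NN$ and a compactly supported multiplier $\Theta$ on $\RR^d$, put
\[
	\Pi_Q[\Theta](\xi)=\sum_{b\in Q^{-A}\ZZ^d}\Theta(\xi-b).
\]
This operator acts on each coset of $Q^A\ZZ^d$ as $\Pi_1[\Theta(Q^{-A}\cdot)]$ acts on $\ZZ^d$. For $t\geq1$, let $\Phi_t=\Pi_1[\psi_t]$. It is the convolution with a probability measure. For $t\geq Q$, the operator $\Pi_Q[\psi_t]$ acts on each coset as $\Phi_{t/Q}$.

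A \emph{grid} is a nested sequence of partitions of $\ZZ^d$ whose $n$th generation, $n\geq0$, consists of the boxes $z_n+2^{nA}(v+[0,1)^d)$, $v\in\ZZ^d$. In a \emph{random grid}, $z_{n+1}$ is chosen uniformly among the classes compatible with $z_n$, so each $z_n$ is uniform modulo $2^{nA}\ZZ^d$. Let $\EE_n$ be the conditional expectation on the $n$th generation, and the identity for $n<0$. Martingale inequalities apply to $(\EE_nf)$: we use them on each box of a high generation, sum, and pass to the limit.

The following is a lattice version of an estimate of Jones, Seeger and Wright \cite{jsw}.
\begin{lemma}
	\label{lem:jsw}
	The sequence $(\Phi_{\theta2^n}-\EE_n)_{n\geq0}$ is negligible, uniformly over grids and $\theta\in[1,2)$.
\end{lemma}
\begin{proof}
	It suffices to bound the square function. Let $\Delta_m=\EE_{m-1}-\EE_m$. If $m\leq n$, then $\EE_n\Delta_m=0$. Also, a translation by $y$ with $|2^{-mA}y|\leq1$ changes $\Phi_{\theta2^n}$ by $O(2^{m-n})$ in norm on $\ell^2$. So $\Delta_m\Phi_{\theta2^n}$ and its adjoint have norm $O(2^{m-n})$.

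	If $m>n$, then $g=\Delta_mf$ is constant on the boxes of generation $m-1$. So $\EE_ng=g$ and $\|g(\cdot-y)-g\|_2\lesssim|2^{-mA}y|^{1/2}\|g\|_2$. In both cases
	\[
		\|(\Phi_{\theta2^n}-\EE_n)\Delta_m\|_{\ell^2\to\ell^2}\lesssim2^{-|n-m|/2}.
	\]
	Thus $f\mapsto\big((\Phi_{\theta2^n}-\EE_n)\Delta_{n+j}f\big)_n$ has norm $O(2^{-|j|/2})$ on $\ell^2$. It has norm $O(1)$ from $\ell^q$ to $\ell^q(\ell^2)$ for $1<q<\infty$, by the Fefferman--Stein inequality for the strong maximal function and Burkholder's inequality. We interpolate and sum over $j$.
\end{proof}
Combining the lemma with Proposition \ref{prop:sub} for $g=f$, we get, uniformly in $\theta\in[1,2)$,
\begin{equation}
	\label{eq:Phi}
	\|V_r(\Phi_{\theta2^n}f:n\geq0)\|_p\lesssim L_r\|f\|_p,\qquad2<r\leq5/2.
\end{equation}
The next proposition shows that a singular integral composed with these averages costs, asymptotically, only its norm on $\ell^2$.

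\begin{proposition}
	\label{prop:model}
	Let $S$ be a convolution operator with a real kernel, bounded on $\ell^q(\ZZ^d)$ for all $1<q<\infty$. Suppose that its multiplier $\omega$ satisfies
	\begin{equation}
		\label{eq:omega}
		|\omega(\xi+\zeta)-\omega(\xi)|\lesssim|t^A\zeta|^\delta
		\qquad\text{if }|\xi|\leq1/2\text{ and }|t^A\xi|\geq1.
	\end{equation}
	Then $\nu(\Phi_{\theta2^n}S)\leq\bfD_p\|\omega\|_\infty$ for every $\theta\in[1,2)$.
\end{proposition}
\begin{proof}
	Fix a large integer $M$. Given a grid and a box $I$ of generation $m\geq1$, let $\Delta_I=\ind I(\EE_{m-M}-\EE_m)$. Given also a residue $i$ modulo $M$, define
	\[
		\tilde S=\sum_I\Delta_IS\Delta_I,
	\]
	the sum being over the boxes of generations $m\equiv i\bmod M$, $m\geq1$.

	\smallskip\noindent{\bf Step 1.} We estimate the variation for $\tilde S$. For independent signs $\varepsilon_I$, the operator $\tilde S$ is the expectation of $(\sum_I\varepsilon_I\Delta_I)S(\sum_I\varepsilon_I\Delta_I)$. By Burkholder's inequality for martingale transforms,
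	\begin{equation}
		\label{eq:unif}
		\|\tilde S\|_{\ell^q\to\ell^q}\lesssim_q\|S\|_{\ell^q\to\ell^q},
	\end{equation}
	uniformly in $M$, $i$ and the grid.

	Moreover, $\|\Delta_I\tilde Sf\|_2\leq\|\omega\|_\infty\|\Delta_If\|_2$ for each box $I$ in the sum. This is the hypothesis of Proposition \ref{prop:sub} for $\tilde Sf$ and $\|\omega\|_\infty f$, with the filtration formed by the generations $m\equiv i\bmod M$. Passing from these generations to all of them is negligible, by \eqref{eq:split} and the square function inequality. By Lemma \ref{lem:jsw}, for fixed $M$ and uniformly in $i$ and the grid,
	\begin{equation}
		\label{eq:step1}
		\|V_r(\Phi_{\theta2^n}\tilde Sf)\|_p\leq\big(\bfD_p\|\omega\|_\infty+o(1)\big)L_r\|f\|_p.
	\end{equation}

	\smallskip\noindent{\bf Step 2.} Let $S_M$ be the average of $\tilde S$ over the random grid and over $i$. We claim that $\|S-S_M\|_{\ell^2\to\ell^2}\lesssim1/M$.

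	Let $I_m$ be a box of generation $m$, $e_\xi(x)=e(-\xi\cdot x)$, and $g_m=|I_m|^{-1/2}\Delta_{I_m}e_\xi$. The average of the terms of generation $m$ is $|I_m|^{-1}$ times the sum of all translates of $\Delta_{I_m}S\Delta_{I_m}$. Hence $S_M$ is a convolution operator with the multiplier
	\[
		\omega_M(\xi)=\frac1M\sum_{m\geq1}\langle Sg_m,g_m\rangle.
	\]
	Let $0<|\xi|\leq1/2$, and let $j$ be the least integer with $|2^{jA}\xi|\geq1$. Then
	\[
		|e_\xi-\EE_me_\xi|\lesssim2^{m-j}\quad(m\leq j),
		\qquad
		|\EE_me_\xi|\lesssim2^{j-m}\quad(m\geq j).
	\]
	So $\|g_m\|_2\lesssim2^{m-j}$ for $m\leq j$, and $\|g_m\|_2\lesssim2^{j+M-m}$ for $m>j+M$. These terms contribute $O(1/M)$ to $\omega_M(\xi)$.

	For $j<m\leq j+M$, the function $g_m$ is within $O(2^{j-m}+2^{m-M-j})$ of $g_m'=|I_m|^{-1/2}\ind{I_m}e_\xi$ in $\ell^2$. The function $|\widehat{g_m'}(\xi+\zeta)|^2$ is a product of Fej\'er kernels of orders $2^{ma_1},\ldots,2^{ma_d}$. We may assume that $\delta<1$, and then \eqref{eq:omega} with $t=2^j$ gives
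	\[
		\langle Sg_m',g_m'\rangle=\int_{\TT^d}\omega(\xi+\zeta)|\widehat{g_m'}(\xi+\zeta)|^2\ud\zeta=\omega(\xi)+O(2^{-\delta(m-j)}).
	\]
	Summing over these $M$ values of $m$ gives $\omega_M(\xi)=\omega(\xi)+O(1/M)$, which is the claim.

	\smallskip\noindent{\bf Step 3.} By Step 2, \eqref{eq:unif} and interpolation, $\|S-S_M\|_{\ell^p\to\ell^p}\to0$ as $M\to\infty$. Averaging \eqref{eq:step1} and using \eqref{eq:Phi}, we get
	\[
		\nu(\Phi_{\theta2^n}S)\leq\bfD_p\|\omega\|_\infty+C\|S-S_M\|_{\ell^p\to\ell^p}.
	\]
	Letting $M\to\infty$ completes the proof.
\end{proof}

\section{Variational estimates}
\label{sec:6}
Choose an integer $\tau$ with $\tau(\min\{p,2\}-1)>1$, and let $\rho$ be given by Proposition \ref{prop:app} for $\alpha=\tau+2$. Write $n(N)=\lfloor\log_2N\rfloor$.

\subsection{Reduction to long variations}
\begin{proposition}
	\label{prop:red}
	For every large $s_0$, the sequence
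	\[
		Y_N-\sum_{s\geq s_0}\Xi_s\big[\Omega\psi_{2^{n(N)}}\big]
	\]
	is negligible. In particular, $(Y_N-Y_{2^{n(N)}})$ is negligible.
\end{proposition}
\begin{proof}
	We may assume that $N$ is large. As in \cite{zk}, we pass to a set of times that is finer than the dyadic one. Cut $[2^n,2^{n+1})$ into intervals $I$ with integer endpoints and lengths comparable to $2^nn^{-\tau}$. Let $N^*$ be the left endpoint of the interval containing $N$.

	By Lemma \ref{lem:SW} with $b=0$, the $w$-mass of $B_N$ grows by $O(2^{nk}n^{-\tau})$ as $N$ runs over $I$. Hence $(Y_N-Y_{N^*})$ satisfies \eqref{eq:crit} with $c_I\lesssim n^{-\tau}$. By Proposition \ref{prop:app}, the norms of the consecutive increments of $(Y_{N^*}-Z_{N^*})$ have sum $O(\sum_nn^{\tau-\alpha})$. Both sequences are therefore negligible.

	Next, by \eqref{eq:split}, \eqref{eq:RM} and Minkowski's inequality,
	\[
		V_2\big((Z_N-Z_{2^{n(N)}})f\big)\lesssim\sum_{s\geq s_0}\sum_{l\geq0}\Big(\sum_{n\geq n_0}\sum_{0\leq m<2^l}\big|\Xi_s[\Upsilon_{2^n+(m+1)2^{n-l}}-\Upsilon_{2^n+m2^{n-l}}]f\big|^2\Big)^{1/2}.
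	\]
	The right-hand side is bounded in $\ell^p$ by Lemma \ref{lem:sq}(1) and Proposition \ref{prop:Xi}. So $(Z_{N^*}-Z_{2^{n(N)}})$ is negligible. Finally,
	\[
		Z_{2^n}=\sum_s\Xi_s[\upsilon-\Omega]+\sum_s\Xi_s[\Theta_n]+\sum_s\Xi_s[\Omega\psi_{2^n}].
	\]
	The first sum does not depend on $n$, and the second is negligible by Lemma \ref{lem:sq}(2) and Proposition \ref{prop:Xi}.
\end{proof}

\subsection{Upper bounds}
\begin{theorem}
	\label{thm:up}
	We have $\nu(Y_N)\leq\kappa\bfD_p$.
\end{theorem}
\begin{proof}
	We estimate the terms of the series in Proposition \ref{prop:red}. The constants $C$ and $\delta$ below do not depend on $s_0$.

	\smallskip\noindent{\bf Step 1.} Let $s>s_0$. By \eqref{eq:RM}, Lemma \ref{lem:sq}(3) and Proposition \ref{prop:Xi},
	\[
		\big\|V_2\big(\Xi_s[\Omega\psi_{2^n}]f:0\leq n\leq2^{s+1}\big)\big\|_p\leq Cs2^{-\delta s}\|f\|_p.
	\]
	If $n\geq2^{s+1}$, then $2^n\geq Q_s$. Since $\scrR_s\subseteq Q_s^{-A}\ZZ^d$, the support conditions give
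	\[
		\Xi_s[\Omega\psi_{2^n}]=\Pi_{Q_s}[\psi_{2^n}]\;\Xi_s\big[\Omega\,\eta(Q_s^A\cdot)\big].
	\]
	We apply \eqref{eq:Phi} on each coset of $Q_s^A\ZZ^d$, and then Proposition \ref{prop:Xi}. The $r$-variation over $n\geq2^{s+1}$ thus has norm at most $CL_r2^{-\delta s}\|f\|_p$. Summing over $s$, we obtain
	\begin{equation}
		\label{eq:tail}
		\nu\Big(\sum_{s>s_0}\Xi_s[\Omega\psi_{2^n}]\Big)\leq C2^{-\delta s_0}.
	\end{equation}

	\smallskip\noindent{\bf Step 2.} Let $Q=Q_{s_0}$. We claim that for all sufficiently large $t$,
	\begin{equation}
		\label{eq:one}
		\big\|\Xi_{s_0}[\psi_t^2]\big\|_{\ell^p\to\ell^p}\leq1+C2^{-\delta s_0}.
	\end{equation}
	Choose $s_1>s_0$ with $Q^{-A}\ZZ^d\subseteq\scrU_{s_1}$. Let $t\geq Q_{s_1}$ be so large that $\eta_s=1$ on the support of $\psi_t$ for all $s\leq s_1$. Then
	\[
		\Xi_{s_0}[\psi_t^2]+\Pi_Q[\psi_t]\sum_{s_0<s\leq s_1}\Xi_s[\psi_t]=\sum_{b\in Q^{-A}\ZZ^d}G(b)\psi_t^2(\cdot-b).
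	\]
	The kernel of the right-hand side is the inverse Fourier transform of $\psi_t^2$ multiplied by $\sum_bG(b)e(-b\cdot x)$, where $b$ runs over $Q^{-A}\ZZ^d/\ZZ^d$. Both factors are non-negative, because on this finite group $G$ is the Fourier transform of a probability measure. The multiplier equals $1$ at the origin, so the right-hand side is a contraction on $\ell^p$. So is $\Pi_Q[\psi_t]$. Now \eqref{eq:one} follows from Proposition \ref{prop:Xi}.

	\smallskip\noindent{\bf Step 3.} Fix such a $t$. The kernel of $\psi_{2^n}(1-\psi_t^3)$ has $L^1$ norm $O_t(2^{-n})$. Hence $\Xi_{s_0}[\Omega\psi_{2^n}]$ differs by a negligible sequence from
	\[
		\Xi_{s_0}[\Omega\psi_{2^n}\psi_t^3]=\Pi_Q[\psi_{2^n}]\;\Pi_Q[\Omega\psi_t]\;\Xi_{s_0}[\psi_t^2],\qquad2^n\geq Q.
	\]
	All three factors have real kernels. On each coset of $Q^A\ZZ^d$, the first two act as $\Phi_{2^n/Q}S$, where $S$ has the multiplier $\omega=\Pi_1[(\Omega\psi_t)(Q^{-A}\cdot)]$.

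	The function $\omega$ satisfies \eqref{eq:omega} by \eqref{eq:hol}. Since $p_0$ in Lemma \ref{lem:sq} can be arbitrarily large, $\Omega$ is a multiplier on every $L^q(\RR^d)$, $1<q<\infty$. By the sampling principle \cite[Proposition 2.1]{msw}, $S$ is bounded on every $\ell^q$. Thus Proposition \ref{prop:model} applies. Together with Proposition \ref{prop:red}, \eqref{eq:tail} and \eqref{eq:one}, it gives
	\[
		\nu(Y_N)\leq\bfD_p(1+C2^{-\delta s_0})\sup_{|\xi|\leq1/t}|\Omega(\xi)|+C2^{-\delta s_0}.
	\]
	Let $t\to\infty$, and then $s_0\to\infty$.
\end{proof}

This is the upper bound in Theorem \ref{thm:A}. By \eqref{eq:holder} and Proposition \ref{prop:red},
\[
	\|V_2(Y_Nf:N\leq R)\|_p\leq(\log_2R)^{\frac12-\frac1r}\|V_r(Y_{2^n}f:n\geq0)\|_p+C\|f\|_p.
\]
Take $1/(r-2)=\log\log R\cdot\log\log\log R$. Then the first factor tends to $1$, and $L_r^2\sim2\log\log\log R$. This proves the upper bound in Theorem \ref{thm:B}.

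To obtain Theorem \ref{thm:C}, apply Theorem \ref{thm:up} to the mapping $(y^\gamma)_{\gamma\in\Gamma}$ and to the real and imaginary parts of $K$. Every $\calP$ of degree at most $\bar a$ is the image of this mapping under an integer matrix. Calder\'on's principle then gives the estimate for $r$ near $2$, uniformly in the coefficients. Monotonicity of $V_r$ gives it for all $r>2$.

\subsection{Lower bounds}
We use the following theorem of Lewko and Lewko.
\begin{theorem}[{\cite[Theorem 1]{ll}}]
	\label{thm:LL}
	Let $S_j$ be the partial sums of bounded, independent, identically distributed real random variables with mean $0$ and variance $1$. Then, almost surely,
	\[
		V_2(S_j:0\leq j\leq m)^2\sim2m\log\log m.
	\]
\end{theorem}

Fix $\epsilon>0$. In \eqref{eq:D} it suffices to consider processes that are constant on finitely many consecutive intervals of equal length, and whose values are polynomials in the earlier increments of $W$. Indeed, these are dense for the norm on the left-hand side, and the two sides are equivalent norms. Hence there are polynomials $u_i=u_i(z_1,\ldots,z_{i-1})$ over $\KK$, $1\leq i\leq I$, such that for independent standard Gaussian variables $z_i$,
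\begin{equation}
	\label{eq:ext}
	\Big\|\sum_{i=1}^Iu_iz_i\Big\|_p=1,
	\qquad
	\Big\|\Big(\sum_{i=1}^I|u_i|^2\Big)^{1/2}\Big\|_p\geq\bfD_p-\epsilon.
\end{equation}
From now on, constants may depend on these polynomials.

\smallskip\noindent{\bf The function.} Let $m$ be large and $n=Im$. On $X=\TT^n$ put
\[
	\tilde z_i(x)=\sqrt{2/m}\sum_{(i-1)m<j\leq im}\cos2\pi x_j,
	\qquad
	\tilde u_i=u_i(\tilde z_1,\ldots,\tilde z_{i-1}),
\]
and
\[
	F=\sum_{i=1}^I\tilde u_i\tilde z_i=\sum_{j=1}^nF_j,
	\qquad
	F_j=\sqrt{2/m}\;\tilde u_{\lceil j/m\rceil}\cos2\pi x_j.
\]
As $m\to\infty$, the vector $(\tilde z_i)$ converges in law to $(z_i)$, and each of its moments stays bounded. So $\|F\|_p\to1$. Each $F_j$ is a trigonometric polynomial whose coefficients have absolute sum $O(m^{C})$. Its frequencies $h\in\ZZ^n$ satisfy $h_j=\pm1$, $h_l=0$ for $l>j$, and $\sum_l|h_l|\leq C$.

\smallskip\noindent{\bf The system.} Let $H=\exp(m^{C_1})$, where $C_1$ is a large constant. Put $t_{n+1}=1$. For $j=n,\ldots,1$, choose $t_j$ and $\xi_j\in\RR^d$ with
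\[
	t_j\geq H^2t_{j+1},\qquad|t_j^A\xi_j|=1,\qquad\big||\Omega(\xi_j)|-\kappa\big|\leq1/\log H.
\]
This is possible because $\kappa=\limsup_{\xi\to0}|\Omega(\xi)|$. When \eqref{eq:every} holds, we take $t_j=H^2t_{j+1}$. Let $N_j=\lceil Ht_{j+1}\rceil$, so that $H\leq N_n<\cdots<N_0$.

Choose $\xi_j'\in\RR^{d_0}$ with $\xi_j'\cdot\calP=\xi_j\cdot\calR$, and let $T^vx=x+(v\cdot\xi_j')_{j\leq n}$. Then $\scrY_N$ multiplies the character $e(h\cdot x)$ by $\frkY_N(\xi)$, where $\xi=\sum_lh_l\xi_l$.

\smallskip\noindent{\bf The increments.} Let $h$ be a frequency of $F_j$. Then $\xi=h_j\xi_j+\zeta$ with $|t_j^A\zeta|\lesssim H^{-2}$. In particular $|\xi|\leq1/H$. Moreover, $|N_l^A\xi|\lesssim1/H$ for $l\geq j$, and $|N_l^A\xi|\gtrsim H$ for $l<j$. By Lemma \ref{lem:zero}, \eqref{eq:ends} and \eqref{eq:hol},
\[
	\frkY_{N_l}(\xi)=c_H+\upsilon-\Omega(h_j\xi_j)\ind{\{l<j\}}+O\big((\log H)^{-\delta}\big).
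\]
Let $\alpha_j$ be an argument of $\Omega(\xi_j)$, and recall that $\Omega(-\xi_j)=\overline{\Omega(\xi_j)}$. If $C_1$ is large enough, then uniformly on $\TT^n$,
\begin{equation}
	\label{eq:inc}
	\scrY_{N_j}F-\scrY_{N_{j-1}}F=\kappa\sqrt{2/m}\;\tilde u_{\lceil j/m\rceil}\cos(2\pi x_j+\alpha_j)+O(m^{-2}).
\end{equation}

Let $v_i$ be the $2$-variation of the partial sums of $\sqrt{2/m}\cos(2\pi x_j+\alpha_j)$ over $(i-1)m<j\leq im$. Its law does not depend on the $\alpha_j$. By Theorem \ref{thm:LL}, $v_i^2/(2\log\log m)\to1$ in probability. Joining optimal partitions of the $I$ blocks, we deduce from \eqref{eq:inc} that
\[
	V_2(\scrY_{N_j}F:0\leq j\leq n)\geq\kappa\Big(\sum_{i=1}^I|\tilde u_i|^2v_i^2\Big)^{1/2}-O(1/m).
\]
Fatou's lemma for convergence in law and \eqref{eq:ext} now give
\begin{equation}
	\label{eq:low}
	\liminf_{m\to\infty}\frac{\|V_2(\scrY_{N_j}F:0\leq j\leq n)\|_p}{\sqrt{2\log\log m}\;\|F\|_p}\geq\kappa(\bfD_p-\epsilon).
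\end{equation}

\begin{proof}[Completion of the proofs of Theorems \ref{thm:A} and \ref{thm:B}]
	For $r$ close to $2$, take $m=\big\lfloor\exp\big(((r-2)L_r)^{-1}\big)\big\rfloor$. Then $n^{1/2-1/r}\to1$ and $2\log\log m\sim L_r^2$ as $r\to2^+$. By \eqref{eq:holder} and \eqref{eq:low},
	\[
		\liminf_{r\to2^+}\frac{\bfC_p(r)}{L_r}\geq\kappa(\bfD_p-\epsilon).
	\]

	For the averages and for homogeneous kernels, \eqref{eq:every} holds. Then $\log N_0\lesssim n\log H\lesssim m^{C_1+1}$. For large $R$, take $m=\lfloor(\log R)^{1/(C_1+2)}\rfloor$. We have $N_0\leq R$ and $\log\log m\sim\log\log\log R$. So \eqref{eq:low} gives
	\[
		\liminf_{R\to\infty}\frac{\bfC_p(2;R)}{\sqrt{2\log\log\log R}}\geq\kappa(\bfD_p-\epsilon).
	\]
	Since $\epsilon$ is arbitrary, both theorems follow.
\end{proof}

\end{document}
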